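\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\meo}{meo}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\F}{\mathbb{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Element orders and minimal degrees]{A short proof of the bounds on element orders in finite almost simple groups and primitive permutation groups}
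\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guest, Morris, Praeger and Spiga bounded the element orders of a finite almost simple group in terms of the minimal permutation degree of its socle, and deduced which socles occur in primitive groups of degree $n$ having an element of order at least $n/4$. We give shorter proofs of their three main theorems, with no machine computation. For the classical groups the argument reduces to counting eigenvalues, together with one descent lemma. We also add two groups, $\PO_8^+(2)$ and $\PO_8^-(2)$, that are missing from their lists of exceptions.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Landau~\cite{La}, the largest order of an element of $\Sym(m)$ grows faster than any power of $m$. Guest, Morris, Praeger and Spiga~\cite{GMPS} showed that the other almost simple groups behave quite differently. Write $\meo(G)$ for the largest order of an element of a finite group $G$. For a non-abelian simple group $T$, let $m(T)$ be the least index of a proper subgroup, and put $o(T)=\meo(\Aut(T))$. Our purpose is to give a simpler proof of the following theorem of~\cite{GMPS} and of its two companions.

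\begin{theorem}\label{A}
The following hold for all but finitely many finite almost simple groups $G$ whose socle $T$ is not alternating: $\meo(G)\le m(T)$, and $\meo(G)\le m(T)^{3/4}$ unless $T$ is of the form $\PSL_d(q)$. The exponent is best possible: for all $\epsilon,A>0$ there is $Q$ such that $\meo(G)>A\,m(T)^{3/4-\epsilon}$ whenever $T=\PSU_4(q)$ and $q>Q$.
\end{theorem}

\begin{theorem}\label{B}
Every finite non-abelian simple group $T$ outside Table~$\ref{tB}$ satisfies $o(T)<m(T)/4$.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{|l|l|}\hline
families & $\Alt(m)$, $\PSL_d(q)$\\
sporadic groups & $M_{11}$, $M_{12}$, $M_{22}$, $M_{23}$, $M_{24}$, $HS$\\
unitary groups & $\PSU_3(3)$, $\PSU_3(5)$, $\PSU_4(3)$\\
symplectic groups & $\PSp_4(3)$, $\PSp_6(2)$, $\PSp_8(2)$\\
orthogonal groups & $\PO_8^+(2)$, $\PO_8^-(2)$\\\hline
\end{tabular}
\caption{The groups excluded in Theorem~\ref{B}}\label{tB}
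\end{table}

In the third theorem the O'Nan--Scott types are named as in~\cite{Pr}.

\begin{theorem}\label{C}
Let $G$ be a finite primitive group of degree $n$ with socle $N\cong T^\ell$, where $T$ is simple. If $\meo(G)\ge n/4$, then one of the following holds:
\begin{enumerate}
\item $T=\Alt(m)$, and $N$ acts naturally on $\ell$-tuples of $k$-subsets, for some $k$;
\item $T=\PSL_d(q)$, and $N$ acts naturally on $\ell$-tuples of projective points or on $\ell$-tuples of hyperplanes;
\item $N$ is elementary abelian;
\item $G$ has type AS or PA and $T$ is in Table~$\ref{tC}$, or $G$ has type HS or SD and $N=\Alt(5)^2$.
\end{enumerate}
If $T$ is non-abelian, then $\ell$ is bounded in terms of $T$.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{|l|}\hline
$\Alt(m)$ for $5\le m\le 9$\\
$\PSL_2(q)$ for $q=7,8,11,16,19,25,49$\\
$\PSL_3(3)$, $\PSL_3(4)$, $\PSL_4(3)$\\
the fourteen individual groups of Table~\ref{tB}\\\hline
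\end{tabular}
\caption{The simple groups in Theorem~\ref{C}(4)}\label{tC}
\end{table}

The finer description of the groups in~(3) is the subject of a separate paper~\cite{Aff}, and is proved neither in~\cite{GMPS} nor here.

\begin{remark}
The last row of Table~\ref{tB} is absent from~\cite[Tables 1 and 2]{GMPS}, but it is needed. An $8$-dimensional quadratic space of type $\varepsilon$ over $\F_2$ is an orthogonal sum $V_4^-\perp V_2^-\perp V_2^\varepsilon$, and the summands have isometries of orders $5$, $3$ and $2$. So the almost simple group $\mathrm{GO}_8^\varepsilon(2)$ has an element of order $30$. This group is primitive on the $120$ non-singular vectors if $\varepsilon=+$, and on the $119$ non-zero singular vectors if $\varepsilon=-$. In both cases $30\ge n/4$.
\end{remark}

\subsection{Comments on the proofs}
Much exact information on element orders is known, through the work of Kantor and Seress~\cite{KS}, Buturlakin~\cite{Bu1,Bu2} and Grechkoseeva~\cite{Gr}. We use none of those results. The argument in~\cite{GMPS} decomposes the natural module, repeatedly replaces an element by one of at least the same order, and treats the various outer cosets one at a time. We keep its overall plan of comparing bounds on $o(T)$ with the known values of $m(T)$, and make three simplifications.

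First, Lemma~\ref{dual} bounds the projective order of a matrix using only two symmetries of its eigenvalues. No form occurs in it. It therefore covers at once the symplectic and orthogonal groups in all characteristics, their similarities, and the graph automorphisms of the linear and unitary groups.

Second, we use Shintani descent only in the weak form of Lemma~\ref{descent}, which needs just two commuting endomorphisms. Field and graph-field automorphisms of twisted and untwisted groups then form a single case. Sharper forms of descent appear in~\cite{Za,GMPS,Gr}.

Third, one crude estimate handles nearly all exceptional groups in all characteristics, and one inequality for wreath products reduces Theorem~\ref{C} to almost simple groups.

We rely on the classification of the finite simple groups, their standard structure theory and their minimal degrees. We quote the \textsc{Atlas}~\cite{At} for the sporadic groups and for some named small groups. For Theorem~\ref{C} we also need, as does~\cite{GMPS}, the O'Nan--Scott theorem and information on the maximal subgroups of $\PSL_d(q)$.

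\subsection{Structure of the paper}
Section~\ref{orders} contains the upper bounds on $o(T)$, and Section~\ref{degrees} records lower bounds on $m(T)$. Theorems~\ref{B}, \ref{C} and~\ref{A} are proved in Sections~\ref{pB}, \ref{pC} and~\ref{pA}. The last of these depends only on Sections~\ref{orders} and~\ref{degrees}.

\section{Element orders in groups of Lie type}\label{orders}

\begin{notation}
Let $q=p^f$ with $p$ prime, let $K$ be the algebraic closure of $\F_p$, and put
\[\beta_r(q)=1+q+\dots+q^r.\]
This is the largest integer less than $q^{r+1}/(q-1)$; in particular $\beta_r(q)<2q^r$.

For $y\in\GL_d(K)$, let $\|y\|$ be the order of $y$ modulo scalars, and let $y=su$ be its Jordan decomposition, with $s$ semisimple and $u$ unipotent. Then $\|y\|\le\|s\|\,|u|$. Since $u^{p^b}-1=(u-1)^{p^b}$,
\begin{equation}\label{mult}
|u|\le p^b\quad\text{if every eigenvalue of $y$ has multiplicity at most $p^b$.}
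\end{equation}

We write a simple group of Lie type as $T=O^{p'}(X^F)$, where $X$ is a simple adjoint algebraic group over $K$ of rank $r$ and $F$ is a Steinberg endomorphism. The structure of $\Aut(T)$ is taken from~\cite[Section 2.5]{GLS}. We count the Tits group as sporadic, and regard $\PSp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\Alt(6)$, $\PSU_3(3)$ and $\PSL_2(8)$.
\end{notation}

We begin with the linear and unitary groups. The argument for (i) is folklore.

\begin{lemma}\label{typeA}
\begin{enumerate}
\item[(i)] $\meo(\PGL_d(q))\le\beta_{d-1}(q)$.
\item[(ii)] $\meo(\PGU_d(q))\le q^{d-1}+q^{d-2}$ for $d\ge3$.
\item[(iii)] $\meo(\PGU_4(q))\le q^3+1$ for $q\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $y\in\GL_d(q)$, then the algebra $\F_q[y]$ has at most $q^d-1$ units, and these include $y$ and the $q-1$ non-zero scalars.

(ii) Let $y\in\GU_d(q)$. The map $\lambda\mapsto\lambda^{-q}$ permutes the eigenvalues of $y$ and preserves multiplicities. Suppose that there are $a$ distinct eigenvalues, forming orbits of lengths $a_1,\dots,a_t$. Every multiplicity is at most $d-a+1\le p^{d-a}$, so $|u|\le q^{d-a}$. An eigenvalue in the $i$th orbit has order dividing $q^{a_i}-(-1)^{a_i}=(q+1)e_i$, where $e_i\le q^{a_i-1}$ is an integer. If $t\ge2$, then
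\[\|s\|\le(q+1)e_1\cdots e_t\le(q+1)q^{a-2}.\]
If $t=1$, then $\lambda^{e_1}$ is fixed by the map for each eigenvalue $\lambda$. Hence $s^{e_1}$ is scalar and $\|s\|\le q^{a-1}$. In both cases (ii) follows.

(iii) If all $a_i\le2$, then $s^{q^2-1}=1$ and $|u|\le q$. Otherwise the orbit lengths are $(4)$ or $(3,1)$, and $y=s$. Then $\|y\|\le q^3$ or $y^{q^3+1}=1$, respectively.
\end{proof}

The next estimate is~\cite[Lemma 2.9]{GMPS}. We give a shorter proof, which retains the idea of sorting the exponents by their $2$-parts.

\begin{lemma}\label{arith}
Let $N_i=q^{a_i}\pm1$ with $a_i\ge1$, for $1\le i\le t$. Put $a=\sum a_i$ and $L=\lcm(N_1,\dots,N_t)$, with $L=1$ if $t=0$. Then $L<q^{a+1}/(q-1)$. If $q$ is odd and $t\ge2$, then $2L<q^{a+1}/(q-1)$.
\end{lemma}

\begin{proof}
Let $b_i$ be the $2$-part of $a_i$, and adjoin the $N_i$ to the least common multiple one at a time. A term $q^{a_i}-1$ multiplies it by at most $q^{a_i}$. The first term $q^{a_i}+1$ with a given value of $b_i$ multiplies it by at most $q^{a_i}(1+q^{-b_i})$. A later such term shares the factor $q^{b_i}+1$ with the first, and so multiplies it by at most $q^{a_i}/2$. Hence
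\[L<q^a\prod_{j\ge0}(1+q^{-2^j})=\frac{q^{a+1}}{q-1}.\]
If $q$ is odd, then all $N_i$ are even, so the step $i=2$ saves a factor $2$ in each of the three cases.
\end{proof}

The following lemma is our main tool.

\begin{lemma}\label{dual}
Let $y\in\GL_d(K)$ and $\eta\in\{1,-1\}\subseteq K$. Suppose that the multiset of eigenvalues of $y$ is invariant under $\nu\mapsto\nu^{-1}$ and under $\theta\colon\nu\mapsto\eta\nu^q$. Suppose also that either $d=2r$, or $d=2r+1\ge7$ with $p$ odd and $\eta=1$. Then $\|y\|\le\beta_r(q)$.
\end{lemma}

\begin{proof}
The map $\theta$ permutes the distinct pairs $\{\nu,\nu^{-1}\}$ of eigenvalues with $\nu\ne\pm1$. Let the orbit lengths be $a_1,\dots,a_t$, and put $a=\sum a_i$ and $b=r-a$. On the $i$th orbit we have $\theta^{a_i}(\nu)=\nu^{\pm1}$ with a constant sign. That is,
\[\nu^{N_i}=\eta^{a_i},\qquad\text{where }N_i=q^{a_i}\mp1.\]
Let $L=\lcm(N_1,\dots,N_t)$. Then $s^{2L}=1$.

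Let $d_+$ and $d_-$ be the multiplicities of $1$ and $-1$, with $d_-=0$ if $p=2$. Let $c$ be the largest multiplicity of any other eigenvalue, with $c=1$ if there is none. Counting eigenvalues gives
\begin{equation}\label{count}
2(c-1)+d_++d_-\le d-2a.
\end{equation}
The right side is $2b\le 2^b$, or else $p$ is odd and it is $2b+1\le3^b$. Also $c\le b+1\le 2^b$. So $|u|\le q^b$ by~\eqref{mult}. Lemma~\ref{arith} now gives $\|y\|<q^{r+1}/(q-1)$, as required, if $s^L$ is scalar (which is so when $p=2$), or if $p$ is odd and $t\ge2$.

There remains the case where $p$ is odd, $t\le1$ and $s^L$ is not scalar. Here both $1$ and $-1$ are eigenvalues of $y$. This is clear if $t=0$. If $t=1$, then $L=N_1$ is even, so $s^L$ can be non-scalar only if $\eta=-1$ and one of $\pm1$ is an eigenvalue; and then $\theta$ interchanges $1$ and $-1$.

If $d$ is even, \eqref{count} now shows that $b\ge1$ and that all multiplicities are at most $2b-1\le3^{b-1}$. If $d$ is odd, then $\eta=1$ forces $t=0$, so $b=r\ge3$ and all multiplicities are at most $2b\le3^{b-1}$. In both cases $\|y\|\le2Lq^{b-1}<Lq^b<q^{r+1}/(q-1)$.
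\end{proof}

\begin{corollary}\label{forms}
\begin{enumerate}
\item[(i)] Let $x$ be a similarity of a non-degenerate bilinear form on $\F_q^{2r}$, or an isometry of such a form on $\F_q^{2r+1}$ with $q$ odd and $r\ge3$. Then $\|x\|\le\beta_r(q)$.
\item[(ii)] Let $x\in\GL_d(q)$ or $\GU_d(q)$, and let $y=xx^{-tr}$, where $x^{-tr}$ is the inverse transpose (in an orthonormal basis in the unitary case). Then $\|y\|\le\beta_{\lceil d/2\rceil}(q)$. If $d=3$, then $\|y\|\le2q$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) If $x$ has multiplier $\mu$, then $x$ is conjugate to $\mu x^{-1}$. Apply Lemma~\ref{dual} to $y=x/\sqrt\mu$ with $\eta=(\sqrt\mu)^{q-1}$.

(ii) As is well known (see~\cite{FG}), $y$ is conjugate to its inverse: it is conjugate to $y^{tr}=x^{-1}x^{tr}$, and hence to $x^{tr}x^{-1}=y^{-1}$. Its eigenvalues are also invariant under one of the maps $\nu\mapsto\nu^{\pm q}$, and therefore under both. Apply Lemma~\ref{dual} to $y$, or to $\mathrm{diag}(y,1)$ if $d$ is odd.

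If $d=3$, then the eigenvalues are $1,\nu,\nu^{-1}$, because $\det y=1$. If $\nu\ne\pm1$, then $y$ is semisimple and $\nu^q=\nu^{\pm1}$, so $|y|\le q+1$. Otherwise $y^{2p}=1$.
\end{proof}

\begin{lemma}\label{descent}
Let $\sigma$ be a Steinberg endomorphism of $X$ commuting with $F$, and suppose that $\sigma^e$ acts trivially on $X^F$. Then each element $g$ of the coset $X^F\sigma$ in $\Aut(T)$ satisfies $|g|\le e\meo(X^\sigma)$.
\end{lemma}

\begin{proof}
The element $g^e$ lies in $X^F$ and commutes with $g$, so its conjugacy class in $X$ is $\sigma$-stable. By the Lang--Steinberg theorem~\cite[Theorem 21.11]{MT}, this class meets $X^\sigma$.
\end{proof}

The classical simple groups are the simple groups among $\PSL_{r+1}(q)$, $\PSU_{r+1}(q)$ ($r\ge2$), $\PSp_{2r}(q)$ ($r\ge2$), $\PO_{2r+1}(q)$ ($r\ge3$, $q$ odd) and $\PO^\pm_{2r}(q)$ ($r\ge4$).

\begin{proposition}\label{classical}
Let $T$ be a classical simple group other than $\PSL_2(4)$ and $\PSL_3(2)$.
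\begin{enumerate}
\item[(i)] If $T\ne\PO_8^+(q)$, then $o(T)\le\beta_r(q)$. Also $o(\PO_8^+(q))\le3\beta_4(q)$.
\item[(ii)] If $T$ is unitary, then $o(T)\le q^r+q^{r-1}$. Also $o(\PSU_4(q))\le q^3+1$ for $q\ge4$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\PSU_3(4)$, $\PSU_4(2)$ and $\PSU_5(2)$ we have $o(T)=16$, $12$ and $24$ by~\cite{At}, so we exclude these groups.

Let $\varphi$ be the standard $p$-power Frobenius map of $X$. Let $\tau$ be an involutory graph automorphism of $X$ commuting with $\varphi$ in types $A_r$ ($r\ge2$) and $D_r$, and let $\tau=1$ otherwise. Then $F=\varphi^f$ or $\varphi^f\tau$. The group $Y=X^F\langle\varphi,\tau\rangle$ equals $\Aut(T)$ unless $T$ is $\PO_8^+(q)$ or $\PSp_4(2^f)$. Its quotient by $X^F\langle\tau\rangle$ is cyclic of order $f$, generated by $\varphi$. Let $g\in\Aut(T)$, and if $g\in Y$ let $k$ be the order of its image in this quotient.

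\smallskip
\noindent\textsc{Case $g\in Y$ and $k=1$.}
In types $B$, $C$ and $D$, the element $g$ is induced by a matrix as in Corollary~\ref{forms}(i). In type $A$, Lemma~\ref{typeA} applies if $g\in X^F$. Otherwise $g^2$ is induced by a matrix as in Corollary~\ref{forms}(ii), with $d=r+1\ge3$. If $d=3$, then $q\ge3$ and $|g|\le4q\le q^2+q$. If $d\ge4$, then
\[|g|\le2\beta_{\lceil d/2\rceil}(q)\le2\beta_{r-1}(q)<\beta_r(q).\]
For the unitary groups with $d\ge4$ we have $q\ge3$ or $d\ge6$, and so moreover $|g|<2q^{\lceil d/2\rceil+1}/(q-1)\le q^r$.

\smallskip
\noindent\textsc{Case $g\in Y$ and $k\ge2$.}
Write $q=q_0^k$. After replacing $g$ by another generator of $\langle g\rangle$, we have $g\in X^F\sigma$ with $\sigma=\varphi^{f/k}$ or $\varphi^{f/k}\tau$. Now $X^\sigma$ is a classical group over $\F_{q_0}$, so $\meo(X^\sigma)\le\beta_r(q_0)$ by Lemma~\ref{typeA} and Corollary~\ref{forms}(i). Since $\sigma^{2k}=F^2$, Lemma~\ref{descent} gives $|g|<4kq_0^r$. This is at most $q^r$ unless $r=1$ or $(r,q)=(2,4)$.

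In those two cases $\sigma^k=F$, as $\PSU_3(4)$ is excluded. If $r=1$, then $q\neq4$ and $|g|\le k(q_0+1)\le q+1$. If $(r,q)=(2,4)$, then $|g|\le14<\beta_2(4)$.

\smallskip
\noindent\textsc{Case $g\notin Y$.}
If $T=\PO_8^+(q)$, then $\Aut(T)/X^F\cong C_f\times\Sym(3)$. So $g$ is conjugate into $Y$ or $g^3\in Y$, and hence $|g|\le3\beta_4(q)$.

If $T=\PSp_4(2^f)$, then $\Aut(T)/T$ is cyclic of order $2f$, generated by an endomorphism $\rho$ with $\rho^2=\varphi$. We may assume that $g\in T\sigma$ with $\sigma=\rho^{i}$, where $i$ is odd and $f=ij$. Then $X^\sigma={}^2B_2(q_0)$ with $q_0=2^i$, and $\meo(X^\sigma)=q_0+\sqrt{2q_0}+1\le5q_0/2$ by~\cite{Su}. As $q\ge4$, Lemma~\ref{descent} gives $|g|\le5jq_0\le5q<\beta_2(q)$.
\end{proof}

Now let $T$ be exceptional. Then $|\Aut(T):X^F|=\kappa f$, where $\kappa=3$ for ${}^3D_4(q)$, $\kappa=2$ for $G_2(3^f)$, $F_4(2^f)$, $E_6(q)$ and ${}^2E_6(q)$, and $\kappa=1$ otherwise. Let $h$ be the Coxeter number of $X$. Thus $h=6,6,12,12,18,30$ in types $G_2$, $D_4$, $F_4$, $E_6$, $E_7$, $E_8$. We estimate semisimple and unipotent parts separately, as is done in~\cite{GMPS} for $p=2$. The bound for the unipotent part is known (compare~\cite{Te}).

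\begin{proposition}\label{exceptional}
Let $T$ be exceptional. Let $P$ be the least power of $p$ with $P\ge h$, and let $R$ be the largest order of a maximal torus of $X^F$. Then
\[o(T)\le\kappa fPR\le\kappa(h-1)\,q\,(q+1)^r.\]
\end{proposition}

\begin{proof}
Each semisimple element of $X^F$ lies in a maximal torus. The order of such a torus is the absolute value of $\det(F-1)$ on a lattice of rank $r$, on which the eigenvalues of $F$ have modulus $q$, or $\sqrt q$ for the Suzuki and Ree groups~\cite[Chapters 25 and 26]{MT}. So $R\le(q+1)^r$, and $R\le(\sqrt q+1)^r$ for the latter groups.

Let $U_i\le X$ be generated by the root subgroups of height at least $i\ge1$. Then $[U_i,U_j]\le U_{i+j}$ and $U_h=1$. We claim that $x^p\in U_{pi}$ for all $x\in U_i$. By downward induction on $i$ and the Hall--Petrescu formula, the $p$th power map induces a homomorphism $U_i\to U_i/U_{pi}$. It kills the root elements, so it is trivial, as claimed. Every unipotent element is conjugate into $U_1$, and thus has order at most $P$.

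This proves the first inequality. For the second, note that $P\le p(h-1)$ and $fp\le q$.
\end{proof}

For ${}^2G_2(q)$ with $q\ge27$, the first inequality gives $o(T)\le9f(\sqrt q+1)^2\le2q^2$. For ${}^2B_2(q)$ with $q\ge32$, we use instead $o(T)\le f\meo(T)=f(q+\sqrt{2q}+1)\le3fq/2$.

\section{Minimal degrees of the groups of Lie type}\label{degrees}

The values of $m(T)$ for classical groups are in~\cite{Co} and~\cite[Table 5.2.A]{KL}, with corrections in~\cite{MV}. Those for exceptional groups are in~\cite{V1,V2,V3}. All of them are collected in~\cite[Table 4]{GMPS}. We have $m(\PSL_d(q))=\beta_{d-1}(q)$ with five exceptions. For the other groups we need only the lower bounds in Tables~\ref{tcl} and~\ref{tex}, which we set beside the upper bounds from Section~\ref{orders}. The last column of Table~\ref{tex} evaluates both bounds at the least $q$ allowed in that row.

\begin{table}[ht]
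\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}\hline
$T$ & conditions & $o(T)\le$ & $m(T)\ge$\\\hline
$\PSU_3(q)$ & $q\ge7$ & $q^2+q$ & $q^3+1$\\
$\PSU_4(q)$ & $q\ge4$ & $q^3+1$ & $(q+1)(q^3+1)$\\
$\PSU_{r+1}(q)$ & $r\ge4$ & $\frac32q^r$ & $q^{2r-1}$\\
$\PSp_4(q)$ & $q\ge4$ & $\beta_2(q)$ & $q\beta_2(q)+1$\\
$\PSp_{2r}(q)$, $\PO_{2r+1}(q)$ & $r\ge3$, $q\ge3$ & $\frac32q^r$ & $q^{2r-1}$\\
$\PO^\pm_{2r}(q)$, not $\PO_8^+(q)$ & $r\ge4$, $q\ge3$ & $\frac32q^r$ & $q^{2r-2}$\\
$\PO_8^+(q)$ & $q\ge4$ & $4q^4-1$ & $q^6$\\
$\PSp_{2r}(2)$, $\PO_{2r}^\pm(2)$ & $r\ge5$ & $2^{r+1}-1$ & $2^{2r-2}$\\\hline
\end{tabular}
\caption{Bounds for the classical groups}\label{tcl}
\end{table}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}\hline
$T$ & $o(T)\le$ & $m(T)\ge$ & at the least $q$\\\hline
$G_2(q)$, $p\ne3$, $q\ge5$ & $5q(q+1)^2$ & $\beta_5(q)$ & $900$, $3906$\\
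$G_2(q)$, $p=3$, $q\ge9$ & $10q(q+1)^2$ & $\beta_5(q)$ & $9000$, $66430$\\
${}^3D_4(q)$, $q\ge4$ & $15q(q+1)^4$ & $q^9$ & $37500$, $2^{18}$\\
$F_4(q)$ & $22q(q+1)^4$ & $q^{15}$ & $3564$, $2^{15}$\\
$E_6(q)$, ${}^2E_6(q)$ & $22q(q+1)^6$ & $\beta_8(q)(q^8+q^4+1)$ & $32076$, $139503$\\
$E_7(q)$ & $17q(q+1)^7$ & $q^{27}$ & $74358$, $2^{27}$\\
$E_8(q)$ & $29q(q+1)^8$ & $q^{57}$ & $380538$, $2^{57}$\\
${}^2F_4(q)$, $q\ge8$ & $11q(q+1)^4$ & $q^{10}$ & $577368$, $2^{30}$\\
${}^2G_2(q)$, $q\ge27$ & $2q^2$ & $q^3$ & $1458$, $19683$\\
${}^2B_2(q)$, $q\ge32$ & $\frac32q\log_2q$ & $q^2$ & $240$, $1024$\\\hline
\end{tabular}
\caption{Bounds for the exceptional groups}\label{tex}
\end{table}

\section{Proof of Theorem~\ref{B}}\label{pB}

\begin{proof}[Proof of Theorem~\ref{B}]
In each row of Table~\ref{tcl}, the lower bound for $m(T)$ exceeds four times the upper bound for $o(T)$. In each row of Table~\ref{tex} this holds at the least $q$, and the ratio of the lower bound to the upper bound increases with $q$.

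Since $\PSU_4(2)\cong\PSp_4(3)$, exactly seven groups of Lie type lie outside Tables~\ref{tB}, \ref{tcl} and~\ref{tex}. One is ${}^3D_4(3)$. Its maximal tori have order at most $13^2$ by~\cite[Table 1.1]{DM}, so Proposition~\ref{exceptional} gives $o(T)\le3\cdot9\cdot169<3^9/4$. The other six are settled by the following data from~\cite{At}, where a product stands for the bound $\meo(\Out(T))\meo(T)$.
\[
\begin{array}{c|cccccc}
T&\PSU_3(4)&\PO_8^+(3)&G_2(3)&G_2(4)&{}^3D_4(2)&{}^2B_2(8)\\\hline
o(T)\le&16&4\cdot20&2\cdot13&2\cdot21&3\cdot28&15\\
m(T)&65&1080&351&416&819&65
\end{array}
\]

Finally, by~\cite{At}, the pair $(o(T),m(T))$ is $(19,266)$, $(24,100)$, $(30,275)$ and $(30,276)$ for $J_1$, $J_2$, $McL$ and $Co_3$. Every other sporadic group outside Table~\ref{tB} has $m(T)\ge1600$ and $o(T)\le2\cdot119$.
\end{proof}

\section{Proof of Theorem~\ref{C}}\label{pC}

Since $j\le3^{j/3}$ for every positive integer $j$, multiplying cycle lengths gives
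\begin{equation}\label{sym}
\meo(\Sym(m))\le3^{m/3}.
\end{equation}
This will replace the analytic estimates used in~\cite{GMPS}. When $T=\PSL_d(q)$ we write $v=\beta_{d-1}(q)$ and $\delta=\gcd(d,q-1)$, so that
\begin{equation}\label{order}
\frac{|T|}{v}=\frac1\delta\,q^{d(d-1)/2}\prod_{i=1}^{d-1}(q^i-1).
\end{equation}

\subsection{Almost simple groups}

\begin{lemma}\label{maximal}
Suppose that $T=\PSL_d(q)$ is not isomorphic to a group in Table~$\ref{tC}$. Then each maximal subgroup $M$ of $T$ of index at most $4v$ is the stabilizer of a point or of a hyperplane.
\end{lemma}

\begin{proof}
Suppose first that $d=2$. Then $q\in\{13,17\}$ or $q\ge23$, and $|M|\ge q(q-1)/(4\delta)$. By Dickson's theorem~\cite[Chapter 3, Theorem 6.25]{SuB}, if $M$ fixes no point then one of the following holds.
\begin{itemize}
\item $M$ is dihedral of order at most $2(q+1)/\delta$. This is too small.
\item $M$ is $\Alt(4)$, $\Sym(4)$ or $\Alt(5)$. These are too small for $q\ge23$. For $q=13$ and $17$, Lagrange's theorem gives $|M|\le12$ and $|M|\le24$, which are again too small.
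\item $M$ is $\PSL_2(q_0)$ or $\PGL_2(q_0)$, where $q=q_0^k$ and $k\ge2$. If $k\ge3$, then $|M|<q$ is too small. If $k=2$, then $|M|\le q_0(q-1)$ forces $q_0\le4\delta$. So $q\in\{4,9,16,25,49\}$, and these values are excluded.
\end{itemize}

Now let $d\ge3$. Then $q\ge5$ if $d=3$, and $q\ge4$ if $d=4$. For $2\le k\le d-2$, the number of $k$-subspaces is at least $v(q^{d-1}-1)/(q^2-1)>vq^{d-3}\ge4v$. So it remains to exclude irreducible $M$. Such a subgroup satisfies
\begin{equation}\label{irr}
|M|\le q^4\ \text{ if }d=3,\qquad |M|\le q^{d(d+1)/2}\ \text{ if }d\ge4.
\end{equation}
For $d\le4$ this is read from~\cite[Tables 8.3, 8.4, 8.8, 8.9]{BHR}. For $d\ge5$, Liebeck's theorem~\cite[Theorem 4.1]{Li} says that $|M|<q^{3d}$, or $M$ is alternating or symmetric of degree $d+1$ or $d+2$, or $M$ lies in a geometric Aschbacher class. By~\cite[Chapter 4]{KL}, the order of $M$ is at most $q^{d^2/t}t!$ for some $2\le t\le d$ in classes $\mathcal C_2$ and $\mathcal C_3$, at most $q^{d^2/2}$ in classes $\mathcal C_4$ to $\mathcal C_7$, and at most $q^{d(d+1)/2}$ in class $\mathcal C_8$. Each of these possibilities gives~\eqref{irr}.

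For our values of $d$ and $q$, the right side of~\eqref{order} exceeds four times the bound in~\eqref{irr}. Hence $|T:M|>4v$.
\end{proof}

\begin{proposition}\label{AS}
Theorem~$\ref{C}$ holds if $G$ is almost simple.
\end{proposition}

\begin{proof}
Suppose that $T$ is not in Table~\ref{tC}. Since $m(T)\le n\le4o(T)$, Theorem~\ref{B} shows that $T$ is linear or alternating. Let $G_\omega$ be a point stabilizer.

\smallskip
\noindent\textsc{Case $T=\PSL_d(q)$.}
Proposition~\ref{classical} gives $n\le4v<|T|$. So $H=T_\omega$ is non-trivial, and the maximality of $G_\omega$ implies that $H$ is self-normalizing in $T$. By Lemma~\ref{maximal}, $H$ lies in the stabilizer $M$ of a point or hyperplane, and $|M:H|\le4$. Thus the core $C$ of $H$ in $M$ satisfies $M/C\le\Sym(4)$.

The group $M$ has a normal subgroup $E\cong\F_q^{d-1}\rtimes\SL_{d-1}(q)$ with cyclic quotient. If $d\ge3$, then $E$ is perfect. If $d=2$, then $E$ is the unique minimal normal subgroup of $M$, and $|M|>24$. Either way $E\le C$. So $H$ is normal in $M$, whence $H=M$ and~(2) holds.

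\smallskip
\noindent\textsc{Case $T=\Alt(m)$ with $m\ge10$.}
If $G_\omega$ is intransitive on $\{1,\dots,m\}$, then~(1) holds. Suppose that it is transitive. If $m=10$, then $n\ge126$ and $o(T)=30$ by~\cite{At}, a contradiction. For $m\ge11$ we obtain a contradiction from~\eqref{sym} by showing that $n>4\cdot3^{m/3}$.

If $G_\omega$ is primitive, then its index in $\Sym(m)$ is at least $\lceil m/2\rceil!$ by Bochert's theorem~\cite[Theorem 14.2]{Wi}. So $n\ge\lceil m/2\rceil!/2>4\cdot3^{m/3}$.

If $G_\omega$ is imprimitive, then $m=ab$ with $a,b\ge2$, and $n=n(a,b)=(ab)!/((a!)^bb!)$. We have
\[\frac{n(a,b+1)}{n(a,b)}=\binom{ab+a-1}{a-1}\ge3^{a-1}>3^{a/3},\qquad\frac{n(a+1,2)}{n(a,2)}=\frac{4a+2}{a+1}>3^{2/3}.\]
So it suffices to check $(a,b)=(2,4)$, $(3,3)$, $(4,3)$, $(5,3)$ and $(6,2)$. The values of $n(a,b)$ are $105$, $280$, $5775$, $126126$ and $462$, and each exceeds $4\cdot3^{ab/3}$.
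\end{proof}

\subsection{The other O'Nan--Scott types}

\begin{lemma}\label{wreath}
If $H$ is a non-trivial finite group, then $\meo(H\wr\Sym(\ell))\le\meo(H)^\ell$.
\end{lemma}

\begin{proof}
An element is a product of commuting factors, one for each cycle of its image in $\Sym(\ell)$. For a cycle of length $j$, the $j$th power of the factor has $j$ conjugate coordinates on that cycle. So the factor has order at most $j\meo(H)\le\meo(H)^j$.
\end{proof}

\begin{lemma}\label{square}
If $T$ is a non-abelian simple group other than $\Alt(5)$, $\Alt(6)$ and $\PSL_2(7)$, then $4o(T)^2<|T|$.
\end{lemma}

\begin{proof}
For $\Alt(m)$ with $m\ge7$ use~\eqref{sym}. For $\PSL_d(q)$ we have $o(T)\le v$, and~\eqref{order} gives $|T|/v>4v$. For the sporadic groups and the individual groups in Table~\ref{tB}, see~\cite{At}. For all other groups $o(T)<m(T)/4$ by Theorem~\ref{B}, and the formulae for $m(T)$ and $|T|$ give $m(T)^2\le|T|$.
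\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We may assume that $T$ is non-abelian and, by Proposition~\ref{AS}, that $\ell\ge2$. Conjugation on $N$ embeds $G$ in $\Aut(T)\wr\Sym(\ell)$. So, if $e$ is the exponent of $\Aut(T)$, then
\begin{equation}\label{expo}
\meo(G)\le e\cdot3^{\ell/3}.
\end{equation}
By the O'Nan--Scott theorem~\cite{LPS,Pr} there are two possibilities.
\begin{enumerate}
\item[(a)] $G$ has type PA. Then $G\le H\wr\Sym(\ell)$ in product action on $\Delta^\ell$, where $H$ is primitive on $\Delta$ with socle $T$.
\item[(b)] $G$ has type HS, SD, HC, CD or TW. Then $n=|T|^j$ for an integer $j\ge\ell/2$. If $j=1$, then $G$ has type HS or SD and $G\le T^2.(\Out(T)\times\Sym(2))$.
\end{enumerate}
In both cases $n\ge5^\ell$, so~\eqref{expo} bounds $\ell$ in terms of $T$.

In case (a), Lemma~\ref{wreath} gives $\meo(H)^\ell\ge|\Delta|^\ell/4$, and so $\meo(H)\ge|\Delta|/4$. Applying Proposition~\ref{AS} to $H$, we obtain (1), (2) or~(4).

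In case (b), if $4o(T)^2<|T|$, then $\meo(G)\le o(T)^\ell<|T|^{\ell/2}/2^\ell\le n/4$, a contradiction. So $T$ is $\Alt(5)$, $\Alt(6)$ or $\PSL_2(7)$ by Lemma~\ref{square}, and $e=60$, $120$ or $168$. In particular $e\le|T|$. If $j\ge2$, then~\eqref{expo} gives $\meo(G)\le|T|\,3^{2j/3}<|T|^j/4$. Hence $j=1$ and $\ell=2$.

An element of $G$ interchanging the two factors has order at most $2o(T)\le20$. Any other element is a pair of automorphisms with the same image in $\Out(T)$. Every automorphism of $\Alt(6)$ has order dividing $6$, $8$ or $10$, so for this group $\meo(G)\le40<360/4$. For $\PSL_2(7)$, inner automorphisms have order dividing $3$, $4$ or $7$, and outer ones have order dividing $6$ or $8$, so $\meo(G)\le28<168/4$. Therefore $T=\Alt(5)$, and~(4) holds.
\end{proof}

\section{Proof of Theorem~\ref{A}}\label{pA}

\begin{proof}[Proof of Theorem~\ref{A}]
We have $\meo(G)\le o(T)$, and each $T$ is the socle of only finitely many $G$. So we may discard finitely many $T$. If $T=\PSL_d(q)$, then $o(T)\le\beta_{d-1}(q)=m(T)$ with finitely many exceptions. We may therefore assume that $T$ occurs in Table~\ref{tcl} or Table~\ref{tex}.

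In each row of Table~\ref{tex}, the upper bound for $o(T)$ has smaller order of growth in $q$ than the $3/4$ power of the lower bound for $m(T)$. For $\PSU_4(q)$ we have $q^3+1\le(q+1)^3$, and hence $o(T)^4\le(q^3+1)^4\le m(T)^3$. In all other rows of Table~\ref{tcl} we have $o(T)\le4q^r$ and $m(T)\ge q^{3r/2}$. So $o(T)\le m(T)^{3/4}$ as soon as $q^r\ge4^8$, which excludes only finitely many groups.

For the last assertion let $T=\PSU_4(q)$, so that $m(T)=(q+1)(q^3+1)\le2q^4$. Choose $z\in\GU_3(q)$ of order $q^3+1$. Then $\mathrm{diag}(z,1)$ has order $q^3+1$ in $\PGU_4(q)$, and $|\PGU_4(q):T|\le4$. Thus $\meo(G)>q^3/4>m(T)^{3/4}/8$. This exceeds $A\,m(T)^{3/4-\epsilon}$ once $m(T)^\epsilon\ge8A$, and so for all large $q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHR} J.~N.~Bray, D.~F.~Holt, C.~M.~Roney-Dougal, \textit{The maximal subgroups of the low-dimensional finite classical groups}, Cambridge University Press, 2013.

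\bibitem{Bu1} A.~A.~Buturlakin, Spectra of finite linear and unitary groups, \textit{Algebra and Logic} \textbf{47} (2008), 91--99.

\bibitem{Bu2} A.~A.~Buturlakin, Spectra of finite symplectic and orthogonal groups, \textit{Siberian Adv. Math.} \textbf{21} (2011), 176--210.

\bibitem{At} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker, R.~A.~Wilson, \textit{Atlas of finite groups}, Clarendon Press, Oxford, 1985.

\bibitem{Co} B.~N.~Cooperstein, Minimal degree for a permutation representation of a classical group, \textit{Israel J. Math.} \textbf{30} (1978), 213--235.

\bibitem{DM} D.~I.~Deriziotis, G.~O.~Michler, Character table and blocks of finite simple triality groups ${}^3D_4(q)$, \textit{Trans. Amer. Math. Soc.} \textbf{303} (1987), 39--70.

\bibitem{FG} J.~Fulman, R.~M.~Guralnick, Conjugacy class properties of the extension of $\GL(n,q)$ generated by the inverse transpose involution, \textit{J. Algebra} \textbf{275} (2004), 356--396.

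\bibitem{GLS} D.~Gorenstein, R.~Lyons, R.~Solomon, \textit{The classification of the finite simple groups, Number 3}, American Mathematical Society, 1998.

\bibitem{Gr} M.~A.~Grechkoseeva, On orders of elements of finite almost simple groups with linear or unitary socle, \textit{J. Group Theory} \textbf{20} (2017), 1191--1222.

\bibitem{GMPS} S.~Guest, J.~Morris, C.~E.~Praeger, P.~Spiga, On the maximum orders of elements of finite almost simple groups and primitive permutation groups, \textit{Trans. Amer. Math. Soc.} \textbf{367} (2015), 7665--7694. All references here are to arXiv:1301.5166.

\bibitem{Aff} S.~Guest, J.~Morris, C.~E.~Praeger, P.~Spiga, Affine transformations of finite vector spaces with large orders or few cycles, \textit{J. Pure Appl. Algebra} \textbf{219} (2015), 308--330.

\bibitem{KS} W.~M.~Kantor, \'A.~Seress, Large element orders and the characteristic of Lie-type simple groups, \textit{J. Algebra} \textbf{322} (2009), 802--832.

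\bibitem{KL} P.~Kleidman, M.~W.~Liebeck, \textit{The subgroup structure of the finite classical groups}, Cambridge University Press, 1990.

\bibitem{La} E.~Landau, \"Uber die Maximalordnung der Permutationen gegebenen Grades, \textit{Arch. Math. Phys.} \textbf{5} (1903), 92--103.

\bibitem{Li} M.~W.~Liebeck, On the orders of maximal subgroups of the finite classical groups, \textit{Proc. London Math. Soc. (3)} \textbf{50} (1985), 426--446.

\bibitem{LPS} M.~W.~Liebeck, C.~E.~Praeger, J.~Saxl, On the O'Nan--Scott theorem for finite primitive permutation groups, \textit{J. Austral. Math. Soc. Ser. A} \textbf{44} (1988), 389--396.

\bibitem{MT} G.~Malle, D.~Testerman, \textit{Linear algebraic groups and finite groups of Lie type}, Cambridge University Press, 2011.

\bibitem{MV} V.~D.~Mazurov, A.~V.~Vasil'ev, Minimal permutation representations of finite simple orthogonal groups, \textit{Algebra and Logic} \textbf{33} (1994), 337--350.

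\bibitem{Pr} C.~E.~Praeger, Finite quasiprimitive graphs, in \textit{Surveys in combinatorics, 1997}, Cambridge University Press, 65--85.

\bibitem{Su} M.~Suzuki, On a class of doubly transitive groups, \textit{Ann. of Math.} \textbf{75} (1962), 105--145.

\bibitem{SuB} M.~Suzuki, \textit{Group theory I}, Springer-Verlag, 1982.

\bibitem{Te} D.~M.~Testerman, $A_1$-type overgroups of elements of order $p$ in semisimple algebraic groups and the associated finite groups, \textit{J. Algebra} \textbf{177} (1995), 34--76.

\bibitem{V1} A.~V.~Vasil'ev, Minimal permutation representations of finite simple exceptional groups of types $G_2$ and $F_4$, \textit{Algebra and Logic} \textbf{35} (1996), 371--383.

\bibitem{V2} A.~V.~Vasil'ev, Minimal permutation representations of finite simple exceptional groups of types $E_6$, $E_7$ and $E_8$, \textit{Algebra and Logic} \textbf{36} (1997), 302--310.

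\bibitem{V3} A.~V.~Vasil'ev, Minimal permutation representations of finite simple exceptional twisted groups, \textit{Algebra and Logic} \textbf{37} (1998), 9--20.

\bibitem{Wi} H.~Wielandt, \textit{Finite permutation groups}, Academic Press, 1964.

\bibitem{Za} A.~V.~Zavarnitsine, Recognition of simple groups $U_3(q)$ by element orders, \textit{Algebra and Logic} \textbf{45} (2006), 106--116.

\end{thebibliography}
\end{document}
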